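\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thrm}{Theorem}
\newtheorem*{cor1}{Corollary 1}
\newtheorem*{cor2}{Corollary 2}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rems}{Remarks}
\newtheorem*{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\var}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fv}{\mathbf{v}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ann}{ann}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The irreducibility theorem for Poisson prime ideals]
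{An elementary proof of the irreducibility theorem for Poisson prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without microlocalisation, of Martino's
theorem on the irreducibility of associated varieties of prime
ideals. It treats commutative and noncommutative algebras together.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Passing from a filtered algebra to its associated
graded algebra usually destroys primeness, and the associated variety
of a prime ideal may have many components. Primitive ideals in the
enveloping algebra of a complex semisimple Lie algebra are a famous
exception. Their associated varieties are irreducible, by work of
Borho and Brylinski \cite{BB} and of Joseph \cite{J}. A more direct
proof was later found by Vogan \cite[\S\S 3--4]{Vo}.

\subsection{} Ginzburg \cite[Theorem 2.1]{Gi} adapted Vogan's argument
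to filtered algebras whose associated graded algebra has finitely many
symplectic leaves. Martino \cite{Ma} then replaced the commutator by a
more general bracket, so as to include the Poisson prime ideals of the
centre of a symplectic reflection algebra at $t=0$. His theorem, stated
precisely in \ref{Ithrm}, says the following.\medskip
\begin{center}
\textit{If $\Spec \gr A$ has finitely many symplectic leaves, then every prime\\
ideal of $A$ stable under the bracket has irreducible associated variety.}
\end{center}
\medskip

\subsection{} The proofs in \cite{Vo}, \cite{Gi} and \cite{Ma} share a
plan, which is due to Vogan and was inspired by Gabber. Given the prime
ideal $I$, one constructs a second filtration of $A/I$ which sees only
one component of the associated variety. One then shows that this
filtration is good, using the fact that the boundary of a leaf has
codimension at least two. In \cite{Gi} and \cite{Ma} this calls on four
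outside results:
\begin{enumerate}
\item[(i)] microlocalisation over an open set, and its comparison with
the sections of a coherent sheaf \cite[Proposition 3.11 and
Corollary 6.9]{Vo};
\item[(ii)] Grothendieck's finiteness theorem for such sections
\cite[Proposition 5.11.1]{Gr};
\item[(iii)] the theorem that associated primes of Poisson ideals or
modules are Poisson;
\item[(iv)] the drop in Gelfand--Kirillov dimension in a proper factor
of a prime Noetherian algebra.
\end{enumerate}
Later work on the analogous questions for Harish-Chandra modules, such
as \cite{Lo} and \cite{MB}, is also microlocal. For commutative $A$ one
can instead quote the connectedness in codimension one of initial ideals
of primes \cite{KS}, \cite{Va}. That moves the difficulty into a
connectedness theorem, and does not reach noncommutative algebras.

\subsection{} We keep Vogan's plan, but carry it out without quoting
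any of (i)--(iv). The main change is to define the second filtration of
the \emph{left} module $A/I$ by multiplying on the \emph{right} by powers
of a \emph{single} element $s$. Left and right multiplications commute,
so it is immediate that this is a module filtration and that its graded
module embeds in an ordinary ring of fractions. No Ore condition,
completion, open cover or gluing is involved. The poles of the resulting
fractions are controlled by a short induction, which multiplies on the
left.

Three standard lemmas, each proved below in a paragraph or two, then
take the place of (ii)--(iv). Their deepest ingredient is Noether
normalisation. The only Poisson geometry we use is the basic description
of leaves due to Brown and Gordon \cite{BrGo}, on which \cite{Gi} and
\cite{Ma} also rely. The degree function of our filtration is
$b\mapsto\lim_k(\deg(bs^k)-k\deg s)$. The same formula is a classical
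way of smoothing a seminorm on a commutative ring \cite[\S 1.3.2]{BGR},
though we have not seen it used for the present purpose.

The theorem is stated in \S\ref{main}, and its known consequences are
recalled in \S\ref{appl}. The three lemmas are in \S\ref{Prelim}, and
the proof is in \S\ref{proof}.

\section{The Main Theorem}\label{main}

\subsection{Poisson structures}\label{Poisson}

Let $S$ be an affine commutative Poisson $\C$-algebra. An ideal $\fb$
of $S$ is \textit{Poisson} if $\{S,\fb\}\subseteq\fb$, and $\var(\fb)$
denotes its zero set. The closed points of $\Spec S$ are partitioned
into symplectic leaves as in \cite[\S 3.5]{BrGo}.

\begin{prop}[\cite{BrGo}]
Suppose that $\Spec S$ has finitely many symplectic leaves, and let
$\fb$ be a Poisson ideal. Then each irreducible component of
$\var(\fb)$ is the closure of a leaf, and has even dimension.
\end{prop}

Indeed, the Zariski closure of the leaf through a closed point
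$\mathbf{m}$ is irreducible, and its ideal is the largest Poisson ideal
inside $\mathbf{m}$ \cite[Lemma 3.5]{BrGo}. So $\var(\fb)$ is a finite
union of closures of leaves. When there are finitely many leaves, each
has the same dimension as its closure \cite[Propositions 3.6(2) and
3.7(1)]{BrGo}, and this dimension is even because the leaf is
symplectic.

\subsection{}\label{proto}

We use the terminology of \cite{Ma}. A filtration
$0=\F_{-1}\subseteq\F_0\subseteq\F_1\subseteq\cdots$ of a $\C$-algebra
$A=\bigcup_i\F_i$ is \textit{suitable} if $\F_i\F_j\subseteq\F_{i+j}$,
$\F_0=\C$, each $\F_i$ is finite dimensional, and $\gr A$ is affine and
commutative. We put $\F_i=0$ for all $i<0$, and write
$\sigma_i:\F_i\to\F_i/\F_{i-1}$ for the symbol map. A left ideal $J$ of
$A$ gives an ideal $\gr J=\bigoplus_i\sigma_i(J\cap\F_i)$ of $\gr A$.

\begin{defn}
A \textit{proto-Poisson bracket} on $A$ is a non-zero Lie bracket
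$\langle-,-\rangle$ over $\C$ such that
\[
\langle ab,c\rangle=a\langle b,c\rangle+\langle a,c\rangle b
\quad\text{for all } a,b,c\in A,
\]
and such that there is a least integer $d$ with
$\langle\F_i,\F_j\rangle\subseteq\F_{i+j+d}$ for all $i,j$.
\end{defn}

Such a bracket induces a Poisson bracket on $\gr A$, by
\[
\{\sigma_i(a),\sigma_j(b)\}=\sigma_{i+j+d}(\langle a,b\rangle)
\qquad(a\in\F_i,\ b\in\F_j).
\]
This formula shows that if $I$ is an ideal of $A$ with
$\langle A,I\rangle\subseteq I$, then $\gr I$ is Poisson.

\subsection{}\label{Ithrm} Here is the result to be proved.

\begin{thrm}[\cite{Ma}, Theorem 2.3]
Suppose that a $\C$-algebra $A$ carries a suitable filtration and a
proto-Poisson bracket, and that $X=\Spec\gr A$ has finitely many
symplectic leaves for the induced Poisson bracket. If $I$ is a prime
ideal of $A$ with $\langle A,I\rangle\subseteq I$, then
$V=\var(\gr I)$ is irreducible and equals the closure of a symplectic
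leaf of $X$.
\end{thrm}

By Proposition \ref{Poisson}, only irreducibility needs proof.

\section{Applications}\label{appl}

\subsection{} The two corollaries in this section are known, and they
are deduced as in \cite[\S 3]{Ma}. Nothing later depends on them.

\begin{cor1}[\cite{BB}, \cite{J}]
If $\mathfrak{g}$ is a complex semisimple Lie algebra, then every
primitive ideal of $\mathcal{U}(\mathfrak{g})$ has irreducible
associated variety.
\end{cor1}

\begin{proof}
A primitive ideal is prime and contains a maximal ideal $\mathbf{m}$ of
the centre. Apply Theorem \ref{Ithrm} to
$A=\mathcal{U}(\mathfrak{g})/\mathbf{m}\,\mathcal{U}(\mathfrak{g})$ with
the commutator bracket. Here $X$ is the nilpotent cone, whose leaves are
the finitely many nilpotent orbits.
\end{proof}

\subsection{Symplectic reflection algebras}

Let $(\fv,\omega,G)$ be an indecomposable symplectic triple, and let
$Z_{0,\mathbf{c}}$ be the centre of the corresponding algebra
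$H_{0,\mathbf{c}}$ of \cite{EG}.

\begin{cor2}[\cite{Ma}]
Every Poisson prime ideal of $Z_{0,\mathbf{c}}$ has irreducible
associated variety.
\end{cor2}

\begin{proof}
By \cite[Lemmas 2.23 and 2.26, Theorem 3.1 and Proposition 3.4]{EG},
$Z_{0,\mathbf{c}}$ has a suitable filtration with associated graded
algebra $\C[\fv]^G$. Its Poisson bracket is proto-Poisson with $d=-2$,
and induces a non-zero multiple of the bracket defined by $\omega$.
Since $\fv/G$ has finitely many leaves \cite[Proposition 7.4]{BrGo},
Theorem \ref{Ithrm} applies.
\end{proof}

\section{Preliminaries to the proof of Theorem \ref{Ithrm}}\label{Prelim}

\subsection{}\label{ideals}

From now on we assume the hypotheses of Theorem \ref{Ithrm} and work in
the prime ring $B=A/I$. The symbols $\F_i$ and $\sigma_i$ will refer to
the quotient filtration of $B$. Put $R=\gr B=\gr A/\gr I$, so that
$V=\Spec R$. Since $R$ is Noetherian, $B$ is left and right Noetherian.
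Poisson ideals of $R$ lift to Poisson ideals of $\gr A$, so
Proposition \ref{Poisson} applies to them.

Fix any minimal prime $\fp$ of $R$, and set
\[
\fq=\ker(R\to R_\fp),\qquad \fa=\ann_R\fq,\qquad
Q=R/\fq\subseteq R_\fp .
\]
Our aim is to show that $\fq$ is nilpotent. We give the zero ring
dimension $-\infty$.

\begin{lem}
\begin{enumerate}
\item $\rad\fq=\fp$ and $\fa\nsubseteq\fp$.
\item The ideals $\fq$ and $\fa$ are homogeneous and Poisson.
\item $\dim Q/\fa Q\leq\dim Q-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $\fp$ is minimal, $\fp R_\fp$ is the nilradical of $R_\fp$, so
$\rad\fq=\fp$. Each of finitely many generators of $\fq$ is killed by an
element outside $\fp$. The product of these elements lies in
$\fa\setminus\fp$.

(2) Let $D$ be a derivation of $R$ and let $x\in\fq$, say $ux=0$ with
$u\notin\fp$. Then $u^2D(x)=uD(ux)-D(u)ux=0$, so $D(x)\in\fq$. For
$y\in\fa$ it follows that $D(y)x=D(yx)-yD(x)=0$, so $D(y)\in\fa$. Now
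take for $D$ the maps $\{r,-\}$ with $r\in R$, and the Euler derivation,
which acts as the scalar $i$ in degree $i$.

(3) By (1), $\var(\fa+\fq)$ is a proper closed subset of the irreducible
set $\var(\fq)$. If it is not empty, then both sets have even dimension,
by (2) and Proposition \ref{Poisson}.
\end{proof}

\subsection{Good filtrations}\label{good}

By a \textit{module filtration} of $B$ we mean an increasing chain of
subspaces $(\Gamma_m)_{m\in\Z}$ with union $B$, such that
$\F_l\Gamma_m\subseteq\Gamma_{l+m}$ for all $l,m$. It is \textit{good}
if $\bigcap_m\Gamma_m=0$ and the $R$-module
$\gr^\Gamma B=\bigoplus_m\Gamma_m/\Gamma_{m-1}$ is finitely generated.
The first part of the next lemma is a case of Bernstein's observation
that the support of a module does not depend on the good filtration. The
second part is our only use of primeness.

\begin{lem}
A homogeneous element $h\in R$ is nilpotent if either
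\begin{enumerate}
\item $h$ kills $\gr^\Gamma B$ for some good filtration $\Gamma$, or
\item $h$ kills $\gr J$ for some non-zero left ideal $J$ of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The finitely generated module $\gr^\Gamma B$ vanishes in low
degrees, so $\Gamma_m=\bigcap_i\Gamma_i=0$ for $m\ll0$. Lift finitely
many homogeneous generators to elements $b_i\in\Gamma_{m_i}$. Induction
on $m$ gives $\Gamma_m=\sum_i\F_{m-m_i}b_i$. Hence there is $c\geq0$
with $1\in\Gamma_c$ and $\Gamma_m\subseteq\F_{m+c}$ for all $m$. Write
$h=\sigma_l(a)$. By hypothesis $a\Gamma_m\subseteq\Gamma_{m+l-1}$ for
all $m$, so
\[
a^k\in\Gamma_{c+k(l-1)}\subseteq\F_{kl+2c-k}.
\]
Thus $h^k=\sigma_{kl}(a^k)=0$ once $k>2c$.

(2) Choose $x_1,\dots,x_r\in J$ which generate the right ideal $JB$. If
$bx_i=0$ for all $i$, then $bBJ=bJ=0$, so $b=0$ because $B$ is prime.
Therefore
\[
\Gamma_m=\{b\in B: bx_i\in\F_m\text{ for all }i\}
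\]
is a module filtration with $\Gamma_{-1}=0$. The maps
$b\mapsto(\sigma_m(bx_i))_i$ embed the $R$-module $\gr^\Gamma B$ in
$(\gr J)^{\oplus r}$. So $\Gamma$ is good and $h$ kills $\gr^\Gamma B$,
and (1) applies.
\end{proof}

\subsection{}\label{Hartogs}

The last lemma is an algebraic form of Hartogs' theorem. It is a special
case of \cite[Proposition 5.11.1]{Gr}, but it follows directly from
unique factorisation of polynomials.

\begin{lem}
The $R$-module
$T=\{x\in R_\fp:\fa^jx\subseteq Q\text{ for some }j\geq0\}$ is finitely
generated.
\end{lem}

\begin{proof}
By Noether normalisation, $Q$ is a finite module over a polynomial
subalgebra $P$. Every element of $R_\fp$ is nilpotent or invertible, so
$R_\fp$ contains the fraction field $K$ of $P$. The subalgebra $KQ$ is
finite dimensional over $K$, so any of its elements which is invertible
in $R_\fp$ is invertible in $KQ$. Hence $KQ=R_\fp$. Choose a $K$-basis
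of $R_\fp$. After dividing it by a suitable non-zero element of $P$, we
may assume that its $P$-span $L$ contains $Q$. As $P$ is Noetherian, it
suffices to show that $T\subseteq L$.

Let $\fc=P\cap\fa Q$. The ring $Q/\fa Q$ is finite over its subring
$P/\fc$, so $\dim P/\fc\leq\dim P-2$ by Lemma \ref{ideals}(3). Thus no
irreducible polynomial divides every element of $\fc$. Now suppose that
$\fa^jx\subseteq Q$, and write the coordinates of $x$ in lowest terms.
For every $g\in\fc$ we have $g^jx\in L$, so each denominator divides
$g^j$. The denominators are therefore constant, and $x\in L$.
\end{proof}

\section{Proof of Theorem \ref{Ithrm}}\label{proof}

\subsection{}\label{filt}

By Lemma \ref{ideals} there is a homogeneous element
$f\in\fa\setminus\fp$. Write $f=\sigma_e(s)$ with $s\in\F_e$. Since
$f\fq=0$ and $f\notin\fp$, the map from $R$ to the $\Z$-graded ring
$R_f=R[f^{-1}]$ has kernel $\fq$, and $Q\subseteq R_f\subseteq R_\fp$.
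For $m\in\Z$ define
\[
\Gamma_m=\{b\in B: bs^k\in\F_{m+ke}\text{ for some }k\geq0\},
\qquad
\lambda_m(b)=\frac{\sigma_{m+ke}(bs^k)}{f^k}\in R_f .
\]
If the condition on $b$ holds for $k$ then it holds for $k+1$, and the
numerator is multiplied by $f$. So the $\Gamma_m$ form an increasing
chain of subspaces, and $\lambda_m$ is a well-defined linear map from
$\Gamma_m$ to the degree $m$ part of $R_f$. We note three properties.

\begin{enumerate}
\item[(a)] \textit{$\F_m\subseteq\Gamma_m$, and for $b\in\F_m$ the
element $\lambda_m(b)$ is the image of $\sigma_m(b)$ in $Q$.} Take
$k=0$.

\item[(b)] \textit{If $a\in\F_l$ and $b\in\Gamma_m$, then
$ab\in\Gamma_{l+m}$ and $\lambda_{l+m}(ab)=\sigma_l(a)\lambda_m(b)$.}
This holds because $(ab)s^k=a(bs^k)$.

\item[(c)] \textit{The kernel of $\lambda_m$ is $\Gamma_{m-1}$.} It
clearly contains $\Gamma_{m-1}$. Conversely, if $\lambda_m(b)=0$ then
$\sigma_{m+ke}(bs^k)$ lies in $\fq$ and so is killed by $f$. This says
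that $bs^{k+1}\in\F_{m-1+(k+1)e}$.
\end{enumerate}

Thus $\Gamma$ is a module filtration, and the maps $\lambda_m$ combine
to give an injective homomorphism of $R$-modules
$\lambda:\gr^\Gamma B\to R_f\subseteq R_\fp$. From (a) and (c) we also
get
\begin{equation}\label{drop}
\sigma_m(b)\in\fq\quad\text{whenever } b\in\F_m\cap\Gamma_{m-1}.
\end{equation}

\subsection{} The theorem comes down to two statements.

\begin{claim}[\textbf{1}]
$\bigcap_m\Gamma_m=0$.
\end{claim}

\begin{claim}[\textbf{2}]
If $j\geq0$, $m\in\Z$ and $b\in\Gamma_m\cap\F_{m+j}$, then
$\fa^j\lambda_m(b)\subseteq Q$.
\end{claim}

Grant these for a moment. Every $b\in\Gamma_m$ lies in $\F_{m+j}$ for
large $j$, so by Claim (2) the map $\lambda$ embeds $\gr^\Gamma B$ in
$T$. Lemma \ref{Hartogs} and Claim (1) then show that $\Gamma$ is good.
The homogeneous ideal $\fq$ kills $R_\fp$, hence kills $\gr^\Gamma B$,
and so it is nilpotent by Lemma \ref{good}(1). Therefore
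$V=\var(\fq)=\var(\fp)$ is irreducible, as required.\medskip

\noindent\textit{Proof of Claim (1)}: By (b), $J=\bigcap_m\Gamma_m$ is a
left ideal of $B$. By \eqref{drop}, $\gr J\subseteq\fq$, so $f$ kills
$\gr J$. Since $f$ is not nilpotent, Lemma \ref{good}(2) gives
$J=0$.\medskip

\noindent\textit{Proof of Claim (2)}: We use induction on $j$, for all
$m$ and $b$ at once. The case $j=0$ is (a). Let $j\geq1$. Then
$b\in\F_{m+j}\cap\Gamma_{m+j-1}$, so $\sigma_{m+j}(b)\in\fq$ by
\eqref{drop}. Let $y=\sigma_l(a)$ be any homogeneous element of $\fa$.
Since $\fa\fq=0$, we have $\sigma_{l+m+j}(ab)=y\,\sigma_{m+j}(b)=0$.
Together with (b), this gives
\[
ab\in\Gamma_{l+m}\cap\F_{l+m+(j-1)}.
\]
By (b) and the inductive hypothesis,
\[
\fa^{j-1}y\,\lambda_m(b)=\fa^{j-1}\lambda_{l+m}(ab)\subseteq Q.
\]
The elements $y$ span $\fa$, so $\fa^j\lambda_m(b)\subseteq Q$. This
finishes the induction, and with it the proof of
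Theorem \ref{Ithrm}.\qed

\subsection{} We end by noting where the hypotheses were used.

\begin{rems}
i) The bracket entered the proof of irreducibility only through
Lemma \ref{ideals}(3), for one minimal prime $\fp$. So $V$ is
irreducible as soon as one of its components contains no subset of
codimension one which is the zero set of a Poisson ideal. This covers
the variant noted in \cite[\S 2.3]{Ma}, where only $V$ is assumed to
have finitely many leaves. The conditions $\F_0=\C$ and
$\dim\F_i<\infty$ were not used.

ii) Without the inequality of Lemma \ref{ideals}(3) the conclusion can
fail. Take $B=\C[x,y]/(xy-1)$, filtered by degree, so that
$R=\C[x,y]/(xy)$. For $\fp=(y)$ we have $\fq=(y)$ and $\fa=(x)$, and we
may take $s=x$. Both claims still hold, but
$\gr^\Gamma B\cong T=\C[x,x^{-1}]$ is not finitely generated over $R$.
\end{rems}

\end{document}
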